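\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cg}{{\cal G}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Pull-based load distribution among heterogeneous parallel servers:\\
general service times and many routers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a system of $n$ servers, grouped into pools that differ in service time distribution and buffer size. Customers arrive at a rate proportional to $n$ and are shared equally among $R$ routers. Under the PULL (Join-Idle-Queue) algorithm, a server that becomes idle notifies a random router, and the routers use these notifications to place customers.

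We prove that PULL is stable for large $n$, and that the steady-state probability of waiting or blocking tends to zero, for \emph{arbitrary} service time distributions with finite mean, at \emph{every} subcritical load, and for \emph{any} $R=o(n)$. For identical servers and one router this proves a conjecture of Foss and Stolyar, who obtained the result for loads below $1/2$. The result also holds when outdated notifications are never withdrawn, which proves a conjecture of Stolyar. For the two standard versions of the algorithm we identify the limiting state and show that the condition $R=o(n)$ is necessary. The main tool is an entropy inequality for the busy periods of a single server.
\end{abstract}

\section{Introduction}

A large data processing system should send almost every job to an idle server, even though its routers know little about the servers and can exchange few messages with them. Pull-based algorithms aim to achieve this by letting idle servers announce themselves. The existing proofs that they succeed need either a special service time distribution or a light load. The obstacle is the possibility of sustained oscillations. The supply of idle servers might run out again and again, with the queues formed during one shortage causing the next.

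In this paper we rule out such oscillations in the model of Stolyar \cite{St17}. There are $n$ servers in several pools, and $R$ routers with equal Poisson input flows. A server that becomes idle sends a \emph{pull-message} to a random router. A router assigns an arriving customer according to one of its pull-messages, if it has any. Otherwise it blocks the customer (version PULL-1) or sends it to a random server (version PULL-2). Under PULL-2 an idle server that receives such a customer withdraws its pull-message. We also consider a version, PULL-3, in which it does not. In \cite{St17} the service times are exponential and $R$ is fixed. We assume only that the service times have finite means, and we let $R$ grow with $n$.

Our \textbf{main results} hold at any subcritical load. Informally, they are as follows (see Theorems~\ref{thm-stable} and \ref{thm-main}, Corollary~\ref{cor-fs} and Proposition~\ref{prop-nec}).
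\begin{itemize}
\item If $R=o(n)$, then all three versions are stable for large $n$, and they are \emph{asymptotically optimal}: the steady-state probability of waiting or blocking tends to $0$.
\item Under PULL-1 and PULL-2, the fractions of busy servers in the pools converge to constants that depend on the service time distributions only through their means. The same is true under PULL-3 if $R$ is bounded.
\item Under PULL-1 and PULL-2, asymptotic optimality fails unless $R=o(n)$.
\end{itemize}

We add some comments on these results.
\begin{itemize}
\item The case of one pool and one router was conjectured by Foss and Stolyar \cite{FS17}. The asymptotic optimality of PULL-3 was conjectured in the concluding section of \cite{St17}, for exponential service times and fixed $R$. PULL-3 uses at most one message per customer for every $n$.
\item We do not use monotonicity of the system process. We compare, in a stationary fluid limit, the rate $a$ at which busy periods begin with the rate $d$ at which they end. The time average of $d\log d$ cannot exceed that of $a\log a$, provided that queues are formed only while no server is idle (Lemma~\ref{lem-entropy}). Summed over the pools, the reverse inequality holds at a router, and it is strict unless $a=d$. So the fraction of idle servers is constant in time.
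\item The main theorem of \cite{St17} also asserts that the pull-messages are split equally among the routers in the limit. That assertion does not hold (Section~\ref{sec-split}), and it is not part of our results.
\end{itemize}

Pull-based routing was proposed in \cite{BB08} and, under the name Join-Idle-Queue (JIQ), in \cite{Lu11}. Papers \cite{Lu11,Mitz16} analyze, without proving limit theorems, the regime where $R$ is proportional to $n$. Asymptotic optimality for heterogeneous pools and one router was proved in \cite{St15}, by monotonicity, for service times with decreasing hazard rate. For identical servers and fixed $R$, paper \cite{BBL17} gives a product form for PULL-1, valid for phase-type service times, and shows that unequal router loads destroy optimality.

For general service times and queueing at the servers, the closest results concern identical servers and one router. Foss and Stolyar \cite{FS17} allow any distribution with finite mean, but require the load to be below $1/2$. Liu, Gong and Ying \cite{LGY22} treat loads that approach $1$ and obtain convergence rates, but require a Coxian distribution with finitely many phases and finite buffers. They leave arbitrary distributions and infinite buffers open. Recent work on heterogeneous servers \cite{LY25,BMT26} concerns speed-aware versions of join-the-shortest-queue in heavy traffic.

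Entropy has been used as a Lyapunov function for fluid models by Bramson \cite{Br96}, for processor sharing networks, and by Atar, Kang, Kaspi and Ramanan \cite{AKKR21}, for many-server queues with a common buffer. Our argument builds on that idea. The new element is the treatment of separate queues at the servers, for which we need a time-dependent reference measure (Lemma~\ref{lem-w}).

\subsection{Basic notation}

We write $a\wedge b=\min\{a,b\}$, $a^+=\max\{a,0\}$, and $\bar F=1-F$ for a distribution function $F$. By convention, $0\log 0=0\log(1/0)=0$. The symbol $\Rightarrow$ denotes convergence in distribution, and the argument $\infty$ denotes a steady-state value. The abbreviations \emph{u.o.c.}, \emph{w.p.1} and \emph{a.e.} stand for uniformly on compact sets, with probability $1$, and Lebesgue almost everywhere. The letter $C$ denotes constants that do not depend on $n$, $R$, the time horizon or the initial state.

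\subsection{Paper organization}

Section~\ref{sec-model} contains the model and the results. Section~\ref{sec-routers} shows that certain irregular routing events are rare. Section~\ref{sec-busy} proves the entropy inequality for one server, and Section~\ref{sec-fluid} applies it to stationary fluid limits. Stability is proved in Section~\ref{sec-stable}, and the remaining results in Section~\ref{sec-main}. Section~\ref{sec-concl} lists some open questions.

\section{Model and main results}\label{sec-model}

\subsection{Model structure}

\textbf{Servers.} The $n$ servers are divided into pools $j=1,\dots,J$. Service times in pool $j$ have distribution $F_j$ on $(0,\infty)$, with mean $1/\mu_j<\infty$. All service times are independent, and the routers do not see them. Each server works in first-come-first-served order. A server in pool $j$ holds at most $B_j\in\{1,2,\dots,\infty\}$ customers, including the one in service. A customer sent to a full server is blocked. Simultaneous service completions, if any, are processed one at a time.

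\textbf{Routers.} There are $R$ routers. Their input flows are independent Poisson processes, each of rate $\lambda n/R$.

\subsection{Asymptotic regime}

We let $n\to\infty$. Pool $j$ has $\beta_j n$ servers, where $\beta_j>0$ and $\sum_j\beta_j=1$; as usual, we ignore rounding. The parameters $\lambda>0$, $\beta_j$, $F_j$, $B_j$ are fixed, while $R=R(n)$ may vary. The load is subcritical:
\begin{equation}\label{eq-load}
\lambda<\sum_j\beta_j\mu_j .
\end{equation}

\subsection{PULL routing algorithm}

\begin{definition}[PULL]
Each router stores a set of pull-messages, at most one from each server.
\begin{itemize}
\item[(a)] When a service completion leaves a server idle, the server sends a pull-message to a uniformly chosen router. If that router already holds one from this server, the new message is a \emph{duplicate} and is discarded.
\item[(b)] When a customer arrives at a router that holds pull-messages, the router \emph{uses} one of them, chosen uniformly: it erases the message and sends the customer to the corresponding server.
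\item[(c)] A customer arriving at a router with no pull-messages is an \emph{overflow} customer.
\begin{itemize}
\item[(c.1)] Under PULL-1, it is blocked.
\item[(c.2)] Under PULL-2, it is sent to a server chosen uniformly from all $n$. If that server is idle, its pull-message is erased.
\item[(c.3)] Under PULL-3, it is sent to a server chosen uniformly from all $n$, and no message is erased.
\end{itemize}
\end{itemize}
\end{definition}

PULL-1 and PULL-2 are the algorithms of \cite{St17}. Under them, we consider only states in which each idle server has exactly one pull-message and busy servers have none. Under PULL-1 no customer is sent to a busy server, so we set $B_j=1$ for all $j$.

PULL-3 is the implementation of PULL-2 described in \cite{St17}, in which a router keeps one bit per server, with the ``pull-remove-messages'' left out. Under PULL-3 a server, busy or idle, may have messages at several routers. We consider all states in which each idle server has at least one.

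\subsection{Main results}

The state $S^n(t)$ lists the remaining service times of the customers at each server and the pull-messages at each router. It is a Markov process. We call it \emph{ergodic} if it has a unique stationary distribution, to which it converges in total variation from every initial state.

\begin{thm}\label{thm-stable}
Let $R=o(n)$. Under each of the three versions of PULL, the process $S^n(\cdot)$ is ergodic for all sufficiently large $n$.
\end{thm}

Let $P_n$ be the steady-state probability that an arriving customer waits or is blocked. Let $nx^n_{k,j}$ be the number of servers in pool $j$ that hold at least $k$ customers. By \eqref{eq-load}, there is a unique $h>0$ such that the numbers $\nu_j=\beta_jh/(h+\mu_j)$ satisfy $\sum_j\mu_j\nu_j=\lambda$. Thus
\begin{equation}\label{eq-nu}
\sum_j\mu_j\nu_j=\lambda,\qquad \mu_j\nu_j=h(\beta_j-\nu_j)\quad\mbox{for all } j.
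\end{equation}

\begin{thm}\label{thm-main}
Let $R=o(n)$.

(i) Under each of the three versions of PULL, $P_n\to0$.

(ii) Under PULL-1 and PULL-2, and also under PULL-3 if $R$ is bounded,
\[
x^n_{1,j}(\infty)\Rightarrow\nu_j,\qquad x^n_{2,j}(\infty)\Rightarrow0\qquad\mbox{for all } j.
\]
\end{thm}

Denote by $W_i$ the workload of server $i$, that is, the sum of the remaining service times of its customers. The next statement is the conjecture of \cite{FS17}.

\begin{cor}\label{cor-fs}
Consider PULL-2 with $J=R=1$ and $B_1=\infty$. For every $\lambda<\mu_1$,
\[
\sup_{u\ge0}\Big|\frac1n\#\{i: W_i(\infty)>u\}-\lambda\int_u^\infty\bar F_1(s)\,ds\Big|\Rightarrow0 .
\]
\end{cor}

In this system the empirical distribution of the workloads does not depend on which idle server is chosen, or on the work-conserving discipline at the servers. Customers with zero service time can be deleted from the input. So the corollary covers the model of \cite{FS17} in its full generality.

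\begin{prop}\label{prop-nec}
Consider PULL-1 or PULL-2. For every $c>0$ there is $c'>0$ such that, if $n$ is large and $R\ge cn$, then $P_n\ge c'$ under any stationary distribution.
\end{prop}

\subsection{How the pull-messages are split among the routers}\label{sec-split}

Let $X_r$ be the number of pull-messages at router $r$, and $X=\sum_rX_r$. Theorem 4 in the arXiv version of \cite{St17} asserts, for fixed $R$, that each $X_r(\infty)/n$ converges to the same constant. Consider PULL-1 with $J=1$, exponential service times and $R\ge2$. Then $X_r$ increases at rate $\mu_1(n-X)/R$ and, when positive, decreases at rate $\lambda n/R$. By detailed balance, the stationary probability of $(X_1,\dots,X_R)$ is proportional to
\[
(\lambda n/\mu_1)^{n-X}/(n-X)!\,.
\]
This is the product form of \cite{BBL17}. Given $X$, all splits are equally likely. For $R=2$, for example, the limit of $X_1(\infty)/n$ is uniformly distributed on $[0,1-\lambda/\mu_1]$.

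The discrepancy comes from the coupling in Lemma 5 of that version. A server may be idle in the smaller system and busy in the larger one. When it becomes idle in the larger system, its message can go to a different router, and the order between the two systems is lost. Our proofs use no results of \cite{St17}, so they also establish its asymptotic optimality statement independently.

\section{Irregular events are rare}\label{sec-routers}

From now on we choose the time unit so that $\lambda=1$, and we write $\gamma=\sum_j\beta_j\mu_j-1>0$. In this section $n$ is fixed and the initial state is arbitrary.

Let $X_{r,j}$ be the number of pull-messages from pool $j$ at router $r$. Let $Y$ be the number of idle servers and $Z=X-Y\ge0$. Put $y^n=Y/n$ and $z^n=Z/n$, and let $\theta$ be the fraction of routers that hold no messages. Overflow customers arrive at total rate $n\theta$. Under PULL-2 and PULL-3 they reach each server at rate $\theta$.

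We call the following events \emph{irregular}:
\begin{itemize}
\item type 1: an overflow customer reaches an idle server;
\item type 2: a customer routed by a pull-message reaches a busy server;
\item type 3: a duplicate is discarded.
\end{itemize}
Let $N_k(T)$ be the number of type $k$ events in $[0,T]$, and $N=N_1+N_2+N_3$. Under PULL-1 there are no irregular events, and under PULL-2 only type 1 occurs. In both cases $Z\equiv0$. Under PULL-3, a type 1 event raises $Z$ by one, an event of type 2 or 3 lowers it by one, and nothing else changes $Z$.

Fix $\delta>0$ such that $\bar F_j(\delta)\ge1/2$ for all $j$.

\begin{lem}\label{lem-eta}
For $\eta>0$, let $M_\eta(T)$ be the number of busy periods that begin in $[0,T]$ while fewer than $\eta n$ servers are busy. Then $\E M_\eta(T)\le C(\eta n+1)T$ for $T\ge1$.
\end{lem}

\begin{proof}
Call such a busy period long if its first service time exceeds $\delta$. Given the past, this has probability at least $1/2$. In an interval of length $\delta$, when the last long busy period begins, all the earlier long ones are still in progress. So at most $\eta n+1$ long busy periods begin in the interval.
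\end{proof}

\begin{lem}\label{lem-router}
If $R\le n$ and $T\ge n^2$, then
\[
\frac1n\E N(T)+\E\int_0^T\theta\,\big(y^n+(z^n\wedge1)\big)\,dt\le CT\sqrt{R/n}.
\]
\end{lem}

\begin{proof}
Let
\[
V=R\sum_rX_r^2-X^2,\qquad \Psi=V+Z^2+2nZ .
\]
Since $X_r\le n$, we have $0\le\Psi\le4R^2n^2\le4RnT$. Treat a duplicate as a message that is first added and then erased. When $X_r$ changes by $\pm1$, $V$ changes by $\pm2(RX_r-X)+R-1$. When $Z$ changes by $\pm1$, $Z^2+2nZ$ changes by $\pm2(Z+n)+1$. The expected number of such changes in $[0,T]$ is at most $CnT$, so the terms $R-1$ and $1$ contribute at most $CRnT$ to $\E[\Psi(T)-\Psi(0)]$. The linear terms contribute as follows.
\begin{itemize}
\item A message sent to a uniformly chosen router contributes $0$ on average.
\item Used messages contribute to $V$ at rate $-2(n/R)\sum_{r:X_r>0}(RX_r-X)=-2n\theta X$.
\item Under PULL-2, the erasures in (c.2) contribute at rate $-2\theta\sum_rX_r(RX_r-X)=-2\theta V\le0$.
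\item Under PULL-3, type 1 events contribute at rate $2\theta Y(Z+n)$. The decrease of $Z$ at a type 2 event contributes at most $-2n$. Erasing a duplicate contributes at most $2X-2(Z+n)=-2(n-Y)$.
\end{itemize}

Under PULL-1 and PULL-2 we obtain $\E\int_0^T\theta y^n dt\le CRT/n$. Since $\E N(T)\le n\,\E\int_0^T\theta y^ndt$, the lemma follows in these cases.

Under PULL-3 we use the identity $-2n\theta X+2\theta Y(Z+n)=-2\theta(n-Y)Z$ to obtain
\begin{equation}\label{eq-psi}
\E\Big[\,nN_2(T)+\sum_{\rm duplicates}(n-Y)+\int_0^T\theta(n-Y)Z\,dt\Big]\le CRnT ,
\end{equation}
where $Y$ in the sum is evaluated just after the server becomes idle. Hence $\E N_2(T)\le CRT$, and the mean number of duplicates with $n-Y\ge\eta n$ is at most $CRT/\eta$. Each of the other duplicates accompanies an upward step of $Y$ that ends in the set $\{n-Y<\eta n\}$. There are at most $n+M_\eta(T)$ such steps, because $M_\eta(T)$ counts the downward steps that start in this set. Taking $\eta=\sqrt{R/n}$ and using Lemma~\ref{lem-eta}, we get $\E N_3(T)\le CT\sqrt{Rn}$.

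Next, $Z\le Rn$ implies $N_1\le N_2+N_3+Rn$. Therefore
\[
n\,\E\int_0^T\theta y^ndt=\E N_1(T)\le CT\sqrt{Rn}.
\]
Finally, $z^n\wedge1\le y^n+(1-y^n)z^n$, and \eqref{eq-psi} gives $\E\int_0^T\theta(1-y^n)z^ndt\le CRT/n$.
\end{proof}

\section{Entropy and the busy periods of one server}\label{sec-busy}

In this section we fix a distribution $F$ on $(0,\infty)$ with mean $1/\mu<\infty$, a buffer size $B\le\infty$, and a non-decreasing $1$-Lipschitz function $L$ on $[0,\infty)$ with $L(0)=0$. Later, $L$ will be the cumulative overflow per server.

A \emph{mark} $\omega=(\Pi,S_1,S_2,\dots)$ consists of a unit rate Poisson process and an independent i.i.d.\ sequence with distribution $F$. Suppose that a server with buffer size $B$ starts a busy period with one customer at time $s\ge0$. Its successive service times are $S_1,S_2,\dots$, and it is offered $\Pi(L(t)-L(s))$ further customers in $(s,t]$. Let $\tau(s,L,\omega)\in(s,\infty]$ be the end of this busy period, and let $K(s,\cdot)$ be its distribution.

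Either $\tau=\infty$, or $\tau=s+S_1+\dots+S_k$ for some $k$. Which case occurs is determined by the numbers of arrivals during the successive services. This has two consequences.

First, for fixed $s$ and $L$, the map $\tau$ is jointly continuous at $(s,L,\omega)$ for almost every $\omega$. Here $L$ carries the u.o.c.\ topology, and $\omega$ carries the product topology of the $S_k$ and the jump times of $\Pi$. Indeed, w.p.1 no jump time of $\Pi$ equals any of the numbers $L(s+S_1+\dots+S_k)-L(s)$, and $S_1+\dots+S_k\to\infty$.

Second, for bounded measurable $a\ge0$, the measure $\int_0^\infty a(s)K(s,\cdot)\,ds$ on $[0,\infty)$ is absolutely continuous. Indeed, if $G$ is a Lebesgue null set, then so is each $G-(S_1+\dots+S_k)$. We denote the density of this measure by $aK$.

\begin{lem}\label{lem-w}
There is a function $w:[0,\infty)\to(0,1]$ such that $w(0)=1$, the function $w(t)e^{L(t)}$ is non-decreasing, and $wK\le w$ a.e.
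\end{lem}

\begin{proof}
Consider a server that never idles. Its service completions form a stationary renewal process on $\R$ with interval distribution $F$. Customers arrive according to an independent Poisson process ${\cal N}$ on $[0,\infty)$ with mean measure $dL$. They enter a waiting room with $B-1$ places, which is empty up to time $0$. At a completion the server takes a waiting customer if there is one. Otherwise it starts a dummy customer, and we call the completion \emph{empty}.

Let $w(t)$ be the Palm probability that a completion at time $t$ is empty. Then $w(0)=1$, and empty completions have intensity $\mu w(t)$. Given an empty completion at time $s$, the future service times and arrivals are independent of the past, so the next empty completion has distribution $K(s,\cdot)$. By Campbell's formula, the successors of the empty completions in $[0,\infty)$ have intensity $\mu\,wK$. These successors are distinct empty completions. Hence $wK\le w$ a.e.

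For the monotonicity we use the duality between reflection and absorption (cf.\ \cite{Sieg76}). Given a completion at $t$, the earlier ones occur at the times $t-S_1-\dots-S_k$, $k\ge1$. Put
\[
G_t(u)=1+\#\{k\ge1: S_1+\dots+S_k\le u\}-{\cal N}([t-u,t)),\qquad u\ge0 .
\]
W.p.1 this function has steps $\pm1$. Let $1\le m<B$. At least $m$ customers are waiting just after an arrival if and only if at least $m-1$ were waiting just before it. At least $m$ are waiting just after a completion if and only if at least $m+1$ were waiting just before it. Apply these two rules backwards from time $t$, starting with $m=1$. They show that the completion at $t$ is non-empty if and only if $G_t$ hits $0$ before it hits $B$.

Let $t'>t$, and define $G_{t'}$ with the same $S_k$. On the event ${\cal N}([t,t'))=0$ we have $G_{t'}\ge G_t$. On this event, therefore, if $G_{t'}$ hits $0$ before $B$, so does $G_t$. The event is independent of $G_t$, and hence $w(t')\ge e^{-(L(t')-L(t))}w(t)$. This also shows that $w>0$.
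\end{proof}

In the next lemma, $a$ is the rate at which busy periods begin and $\hat d$ is the rate at which they end. The function $d^\circ$ accounts for busy periods already in progress at time $0$, and $y$ is the mass of idle servers.

\begin{lem}\label{lem-entropy}
Let $a:[0,\infty)\to[0,1]$ and $d^\circ\ge0$ be measurable, and let $\hat d=aK$. Let $y\ge0$ be absolutely continuous, with
\[
y'=\hat d+d^\circ-a,\qquad y(0)+\int_0^\infty d^\circ dt\le1,\qquad \int_0^\infty y\,dL=0 .
\]
Then, for $T\ge1$,
\[
\int_0^T\hat d\log\hat d\,dt\le\int_0^Ta\log a\,dt+1+\log T+\int_0^Tt\,d^\circ(t)\,dt .
\]
\end{lem}

\begin{proof}
Put $v=-\log w$. By Lemma~\ref{lem-w}, $v(0)=0$, the function $L-v$ is non-decreasing, and $0\le v(t)\le L(t)\le t$. Let $k(s)=K(s,[0,T])$. Let $\pi$ be the measure $a(s)\,ds\,K(s,dt)$ restricted to $t\le T$. Its marginals have densities $ka$ and $\hat d$ on $[0,T]$. The function
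\[
\rho(s,t)=\frac{\hat d(t)\,w(s)}{w(t)\,a(s)}
\]
is positive and finite $\pi$-almost everywhere, and
\[
\int\rho\,d\pi\le\int_0^T\frac{\hat d}{w}\,(wK)\,dt\le\int_0^T\hat d\,dt=\int d\pi .
\]
Since $\log\rho\le\rho-1$, we get $\int\log\rho\,d\pi\le0$. The functions $\log a(s)$, $v(s)$ and $v(t)$ are $\pi$-integrable, so this inequality can be written as
\begin{equation}\label{eq-dp}
\int_0^T\hat d\log\hat d\,dt\le\int_0^Tka\log a\,dt+\int_0^T(ka-\hat d)\,v\,dt .
\end{equation}

For the first term on the right, note that
\[
\int_0^T(1-k)a\,dt=\int_0^T(a-\hat d)\,dt=y(0)+\int_0^Td^\circ dt-y(T)\le1 .
\]
Also, $-a\log a\le a\log T+1/T$. So the first term is at most $\int_0^Ta\log a\,dt+\log T+1$.

The second term is at most
\[
\int_0^T(a-\hat d)v\,dt=\int_0^Td^\circ v\,dt-\int_0^Ty'v\,dt\le\int_0^Tt\,d^\circ(t)\,dt+\int_0^Ty\,dv ,
\]
where we integrated by parts and dropped $-y(T)v(T)\le0$. Finally, $\int_0^Ty\,dv\le\int_0^Ty\,dL=0$.
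\end{proof}

\section{Stationary fluid limits}\label{sec-fluid}

Throughout this section $R=o(n)$. We do not assume stability. Stationary limits are obtained by observing the system from a random time.

\subsection{Construction and basic properties}

Take any sequence of initial distributions and any $T_n\ge n^2$. Let $\sigma_n$ be uniform on $[0,T_n]$, and let $r_n$ be a uniformly chosen \emph{tagged} router. They are independent of each other and of the process. We move the time origin to $\sigma_n$ and define, for $t\ge0$:
\begin{itemize}
\item $y^n_j(t)=\beta_j-x^n_{1,j}(t)$ and $L^n(t)=\int_0^t\theta\,ds$;
\item $nA^n_j(t)$ and $nD^n_j(t)$, the numbers of busy periods in pool $j$ that begin and that end in $(0,t]$;
\item $nI^n(t)$, the number of irregular events in $(0,t]$;
\item $\tilde\xi^n_j(t)=(R/n)X_{r_n,j}(t)$;
\item $(n/R)\tilde A^n_j(t)$, the number of messages from pool $j$ used by router $r_n$ in $(0,t]$.
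\end{itemize}
If $M$ is a non-negative non-decreasing process in the original time, averaging over $\sigma_n$ gives
\[
\E[M(\sigma_n+t)-M(\sigma_n+s)]\le(t-s)\,\E M(T_n+t)/T_n,\qquad 0\le s\le t.
\]
We apply this to the quantities in Lemma~\ref{lem-router}, and to the number of completed busy periods, which is at most $n$ plus the number of arrivals. We obtain
\begin{equation}\label{eq-small}
\E I^n(t)\to0,\qquad \E\int_0^t\big(y^n+(z^n\wedge1)\big)dL^n\to0,\qquad \limsup_n\E[D^n_j(t)-D^n_j(s)]\le t-s .
\end{equation}

The increments of $A^n_j$ and $\tilde A^n_j$ are bounded by those of scaled Poisson processes that converge to $t$. The functions $L^n$ are $1$-Lipschitz, and $D^n_j\le1+A^n_j$. So every subsequence has a further subsequence along which
\[
\big(y^n_j(0),\,z^n(0),\,A^n_j,\,D^n_j,\,L^n,\,\tilde\xi^n_j(0),\,\tilde A^n_j\big)_j\Rightarrow
\big(y_j(0),\,z,\,A_j,\,D_j,\,L,\,\tilde\xi_j(0),\,\tilde A_j\big)_j .
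\]
Here $z$ and $\tilde\xi_j(0)$ take values in $[0,\infty]$. The $D^n_j$ converge vaguely, as measures on $[0,\infty)$. The other functions converge u.o.c., and their limits are $1$-Lipschitz. We call any such limit a \emph{stationary fluid limit}, and we put
\[
y_j(t)=y_j(0)+D_j(t)-A_j(t),\qquad \tilde\xi_j(t)=\tilde\xi_j(0)+D_j(t)-\tilde A_j(t),
\]
$y=\sum_jy_j$ and $\tilde\xi=\sum_j\tilde\xi_j$. Let $\cg$ be the $\sigma$-algebra generated by the components without a tilde, and let $\Omega_0=\{z=0\}\in\cg$. Let $K_j$ be the kernel of Section~\ref{sec-busy} for $F_j$, $B_j$ and the realized function $L$.

\begin{lem}\label{lem-fluid}
A stationary fluid limit has the following properties, where (ii)--(iv) hold w.p.1.

(i) The joint law of $z$, the functions $y_j(u+\cdot)$ and $\tilde\xi_j(u+\cdot)$, and the increments of $A_j,D_j,L,\tilde A_j$ after time $u$, does not depend on $u\ge0$.

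(ii) The functions $A_j,\tilde A_j,D_j$ are absolutely continuous, with derivatives $a_j,\tilde a_j\in[0,1]$ and $d_j\ge0$. Moreover, $d_j=a_jK_j+d_j^\circ$, where $d_j^\circ\ge0$ and $y_j(0)+\int_0^\infty d_j^\circ dt\le\beta_j$.

(iii) $\sum_jA_j(t)=t-L(t)$, and $\int_0^\infty\big(y+(z\wedge1)\big)dL=0$.

(iv) $\E[\tilde a_j(t)\mid\cg]=a_j(t)$ for a.e.\ $t$. On $\Omega_0$ we have $\E[\tilde\xi(t)\mid\cg]\le1$ for each $t$, and $\tilde a_j=\tilde\xi_j/\tilde\xi$ a.e.\ on the set $\{t:\tilde\xi(t)>0\}$.
\end{lem}

\begin{proof}
(i) We have $|z^n(t)-z^n(0)|\le I^n(t)$. Also,
\begin{equation}\label{eq-tag}
\tilde\xi^n_j(t)-\tilde\xi^n_j(0)-D^n_j(t)+\tilde A^n_j(t)\to0\quad\mbox{u.o.c., in probability.}
\end{equation}
Indeed, the scaled number of pool $j$ messages sent to $r_n$ differs from $D^n_j(t)$ by a martingale of variance at most $(R/n)\E D^n_j(t)$. The scaled number that are discarded there, or erased under (c.2), has mean at most $\E I^n(t)$.

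By \eqref{eq-small}, $D_j$ has no atom at any fixed time, including $0$. So the time shift by $u$ commutes with the limit. This shift changes the law of $\sigma_n$ by at most $u/T_n$ in total variation, which proves (i).

(ii) By the usual random time change construction \cite[Chapter 6]{EK86}, the process after time $0$ can be built as follows. The $k$-th busy period that begins in pool $j$ after time $0$, at time $s_k$ say, receives a mark $\omega_k$, and these marks are i.i.d. The mark supplies the service times. Overflow customers reach the server during this busy period at the jumps of $\Pi_k(L^n(t)-L^n(s_k))$. Unless it is affected by a type 2 event, the busy period ends at $\tau(s_k,L^n,\omega_k)$. (Under PULL-1 this is also true, because $B_j=1$.)

Let $Q$ be the law of a mark. By the law of large numbers, $n^{-1}\sum_k\delta_{(k/n,\,\omega_k)}$ converges in probability to ${\rm Leb}\otimes Q$, weakly on bounded ranges of the first coordinate. By Skorohod's representation, we may assume that this convergence and all those above hold w.p.1. The indices $k$ with $s_k\in(s,t]$ are exactly those with $A^n_j(s)<k/n\le A^n_j(t)$. Hence
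\[
\frac1n\sum_k\delta_{(s_k,\,\omega_k)}\to a_j(s)\,ds\otimes Q ,
\]
weakly on bounded time intervals. Since $L^n\to L$ and $\tau$ is almost everywhere jointly continuous, the extended continuous mapping theorem shows that $n^{-1}\sum_k\delta_{\tau(s_k,L^n,\omega_k)}$ converges vaguely to $(a_jK_j)(t)\,dt$.

At most $nI^n(t)$ busy periods are affected by type 2 events before time $t$. Exactly $n(\beta_j-y^n_j(0))$ busy periods are in progress at time $0$. So $dD_j$ is the sum of $(a_jK_j)\,dt$ and a non-negative measure of total mass at most $\beta_j-y_j(0)$. In particular, the singular part of $dD_j$ has total mass at most $1$. By (i) its mean mass is the same in every unit interval, so it vanishes. This proves (ii).

Since $D_j$ is continuous, we now know that $D^n_j\to D_j$ and $y^n_j\to y_j$ u.o.c. By \eqref{eq-tag}, we may also assume that $\tilde\xi^n_j\to\tilde\xi_j$ u.o.c.\ whenever $\tilde\xi(0)<\infty$.

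(iii) Pull-messages are used at total rate $n(1-\theta)$. The number used in $(0,t]$ differs from $n\sum_jA^n_j(t)$ by at most $nI^n(t)$. This gives the first relation. The second follows from \eqref{eq-small}.

(iv) Average over $r_n$, given everything else. The mean of $\tilde A^n_j(t)$ differs from $A^n_j(t)$ by at most $I^n(t)$. The mean of $\sum_j\tilde\xi^n_j(t)$ is $y^n(t)+z^n(t)$. Multiply by a bounded continuous non-negative function of the untagged components and pass to the limit. Uniform integrability gives $\E[\tilde A_j(t)\mid\cg]=A_j(t)$, and differentiating in $t$ gives the first claim. Fatou's lemma gives $\E[\tilde\xi(t)\mid\cg]\le1+z$.

Finally, $\tilde A^n_j(t)$ differs from $\int_0^t(\tilde\xi^n_j/\sum_\ell\tilde\xi^n_\ell)\,ds$, where $0/0=0$, by a martingale of variance at most $tR/n$. We pass to the limit on compact intervals where $\tilde\xi>0$.
\end{proof}

A busy period lasts at least one service time. Hence Lemma~\ref{lem-fluid}(ii) implies
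\[
\beta_j-y_j(t)\ge\int_0^t(a_j-a_jK_j)\,ds\ge\int_0^t\bar F_j(t-s)\,a_j(s)\,ds .
\]
Since $a_j\le1$ and $\mu_j\int_0^\infty\bar F_j=1$, integration over $t$ gives
\begin{equation}\label{eq-busy}
\int_0^T\mu_j(\beta_j-y_j(t))\,dt\ge A_j(T)-o(T),\qquad T\to\infty,
\end{equation}
where the term $o(T)$ is non-random.

\subsection{The fraction of idle servers is constant}

\begin{lem}\label{lem-const}
W.p.1 on $\Omega_0$, each function $y_j(\cdot)$ is constant.
\end{lem}

\begin{proof}
We work on $\Omega_0$, where $\tilde\xi$ is finite.

\emph{Step 1: the tagged router.} We claim that
\begin{equation}\label{eq-idle}
\sum_j\int_0^Td_j\log\frac1{\tilde a_j}\,dt\le\sum_j\int_0^T\tilde a_j\log\frac1{\tilde a_j}\,dt+\tilde\xi(T)\log J .
\end{equation}
On the set $\{t:\tilde\xi(t)=0\}$ we have $\tilde\xi_j'=0$, that is $d_j=\tilde a_j$, a.e. So the two integrands agree there, and it suffices to integrate over $G=\{t\le T:\tilde\xi(t)>0\}$. For $\epsilon>0$ put
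\[
\ell_j^\epsilon=\log\frac{\tilde\xi+J\epsilon}{\tilde\xi_j+\epsilon}\ge0,\qquad U^\epsilon=\sum_j(\tilde\xi_j+\epsilon)\,\ell_j^\epsilon .
\]
Then $0\le U^\epsilon\le(\tilde\xi+J\epsilon)\log J$, and the chain rule gives $(U^\epsilon)'=\sum_j(d_j-\tilde a_j)\ell_j^\epsilon$. Therefore
\[
\sum_j\int_Gd_j\ell^\epsilon_j\,dt\le\sum_j\int_G\tilde a_j\ell_j^\epsilon\,dt+(\tilde\xi(T)+J\epsilon)\log J .
\]
A.e.\ on $G$ we have $\tilde a_j=\tilde\xi_j/\tilde\xi$. So $\ell_j^\epsilon$ lies between $\log J$ and $\log(1/\tilde a_j)$, and it tends to the latter as $\epsilon\downarrow0$. Fatou's lemma on the left and bounded convergence on the right give \eqref{eq-idle}.

\emph{Step 2: the servers.} Let $\hat d_j=a_jK_j$. By Lemma~\ref{lem-fluid}(ii)--(iii), Lemma~\ref{lem-entropy} applies to each pool. We add the resulting inequalities to \eqref{eq-idle}. Since $\hat d_j\le d_j$ and $\log(1/\tilde a_j)\ge0$, we obtain
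\begin{multline}\label{eq-sum}
\sum_j\int_0^T\hat d_j\log\frac{\hat d_j}{\tilde a_j}\,dt\le\sum_j\int_0^T(a_j\log a_j-\tilde a_j\log\tilde a_j)\,dt\\
+J(1+\log T)+\sum_j\int_0^Tt\,d_j^\circ(t)\,dt+\tilde\xi(T)\log J .
\end{multline}
Take expectations over $\Omega_0$. The first term on the right has non-positive expectation, by Lemma~\ref{lem-fluid}(iv) and the conditional Jensen inequality. The last term has bounded expectation. Since $\int_0^\infty d_j^\circ dt\le1$, the variable $T^{-1}\int_0^Tt\,d_j^\circ dt$ is bounded by $1$ and tends to $0$. So the expectation of the left side of \eqref{eq-sum} over $\Omega_0$ is at most $o(T)$.

\emph{Step 3: conclusion.} For $u,v\ge0$ we have $(\sqrt u-\sqrt v)^2\le u\log(u/v)-u+v$. Also,
\[
\E\Big[\int_0^T(\tilde a_j-\hat d_j)\,dt;\ \Omega_0\Big]=\E\Big[\int_0^T(a_j-\hat d_j)\,dt;\ \Omega_0\Big]\le1,
\]
and $\int_0^T(d_j^{1/2}-\hat d_j^{1/2})^2dt\le\int_0^Td_j^\circ dt\le1$. Together with Step 2, these bounds give
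\[
\E\Big[\int_0^T\big(d_j^{1/2}-\tilde a_j^{1/2}\big)^2dt;\ \Omega_0\Big]=o(T).
\]
By Lemma~\ref{lem-fluid}(i), the left side is proportional to $T$. So it is $0$, and $d_j=\tilde a_j$ a.e.\ on $\Omega_0$. Since $d_j$ is $\cg$-measurable, conditioning on $\cg$ gives $d_j=a_j$ a.e. Thus $y_j'=0$.
\end{proof}

The next lemma says that any substantial overflow forces the servers to process work faster than it arrives. It is stated in the original time, for the pre-limit system.

\begin{lem}\label{lem-key}
For every $\epsilon>0$ and all sufficiently large $n$, the following holds for all $T\ge n^2$ and all initial distributions:
\[
\E\int_0^T\sum_j\mu_jx^n_{1,j}(t)\,dt\ge(1-\epsilon)T+\gamma\,\E\int_0^T\theta(t)\,dt .
\]
\end{lem}

\begin{proof}
Suppose that the inequality fails along a subsequence of $n$, for some horizons $T_n\ge n^2$ and some initial distributions. Then a corresponding stationary fluid limit satisfies
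\begin{equation}\label{eq-contra}
\E\sum_j\mu_j(\beta_j-y_j(0))\le1-\epsilon+\gamma\,\E L(1).
\end{equation}
If $L\not\equiv0$, then by Lemma~\ref{lem-fluid}(iii) we have $z=0$, and $y(t)=0$ for some $t$. By Lemma~\ref{lem-const}, $y\equiv0$, and so $\sum_j\mu_j(\beta_j-y_j)\equiv1+\gamma$. If $L\equiv0$, then $\sum_jA_j(T)=T$, and we use \eqref{eq-busy}. Since $L(T)\le T$, in both cases
\[
\int_0^T\sum_j\mu_j(\beta_j-y_j(t))\,dt\ge T+\gamma L(T)-o(T).
\]
Take expectations, divide by $T$ and let $T\to\infty$. By stationarity, the result contradicts \eqref{eq-contra}.
\end{proof}

\section{Proof of Theorem~\ref{thm-stable}}\label{sec-stable}

Let $j(i)$ be the pool of server $i$. Put $\mu_{\min}=\min_j\mu_j$, $\kappa=1/(\gamma\mu_{\min})$, and
\[
\bar W=\frac1n\sum_i\mu_{j(i)}W_i,\qquad W^*=\max_iW_i,\qquad H=\kappa\bar W+W^* .
\]
Fix $n$ so large that Lemma~\ref{lem-key} holds with $\epsilon=1/(4\kappa)$. Consider a non-random initial state, and let $\Theta=\int_0^T\theta\,dt\le T$. Below, the terms $o(T)$ are uniform in the initial state, as $T\to\infty$.

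Each accepted customer adds $1/n$ to $\bar W$ on average, and $\bar W$ decreases at rate $\sum_j\mu_jx^n_{1,j}$. So Lemma~\ref{lem-key} gives, for $T\ge n^2$,
\begin{equation}\label{eq-wbar}
\E\bar W(T)-\bar W(0)\le\epsilon T-\gamma\,\E\Theta .
\end{equation}

The work brought to server $i$ by overflow customers in $[0,T]$ is at most $O_i(\Theta)$, where $O_i$ is a unit rate compound Poisson process with jump distribution $F_{j(i)}$. By the law of large numbers and uniform integrability,
\[
\E\sup_{u\le T}|O_i(u)-u/\mu_{j(i)}|=o(T).
\]
A busy server sends no messages, so within one busy period it receives at most $R$ customers routed by pull-messages. Let $S_{\max}$ be the largest service time of a customer accepted in $[0,T]$. Since the means are finite, $\E S_{\max}=o(T)$. Considering the busy period in progress at time $T$, we see that
\[
W_i(T)\le(W_i(0)-T)^++O_i(\Theta)+RS_{\max}.
\]
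Hence
\begin{equation}\label{eq-wmax}
\E W^*(T)\le(W^*(0)-T)^++\E\Theta/\mu_{\min}+o(T).
\end{equation}
When we multiply \eqref{eq-wbar} by $\kappa$ and add \eqref{eq-wmax}, the terms with $\E\Theta$ cancel. So, for a sufficiently large fixed $T$ and every initial state,
\begin{equation}\label{eq-foster}
\E H(T)-H(0)\le T/2-(W^*(0)\wedge T).
\end{equation}
This drift is at most $-T/2$ outside the set ${\cal C}=\{W^*\le T\}$, and at most $T/2$ on it.

Let $S^*$ be the state in which all servers are idle and all pull-messages are at router $1$. There are finitely many states without customers, and $S^*$ can be reached from each of them. To see this, let the messages at the other routers be used one at a time, with each service ending before the next arrival and each new message going to router $1$. The process stays at $S^*$ for an exponential time. From any state in ${\cal C}$, the system has no customers at time $T$ with probability at least $e^{-nT}$. Consequently, for some $m$, the probability of being at $S^*$ at time $mT$ is bounded away from $0$ uniformly over ${\cal C}$. Similarly, $S^*$ is accessible from every state.

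Thus the chain $(S^n(kT))_{k\ge0}$ is irreducible and aperiodic, and ${\cal C}$ is a small set. The function $H$ is finite, and bounded on ${\cal C}$. By Foster's criterion and the aperiodic ergodic theorem \cite[Theorems 11.3.4 and 13.0.1]{MT93}, \eqref{eq-foster} implies that this chain has a unique stationary distribution, to which it converges in total variation from every state. By uniqueness, this distribution is invariant for $S^n(\cdot)$ as well. The total variation distance to it is non-increasing in time, so $S^n(\cdot)$ is ergodic. \qed

\section{Proofs of the steady-state results}\label{sec-main}

In this section the processes are stationary. In the long run the servers cannot process more work than arrives, so
\begin{equation}\label{eq-work}
\E\sum_j\mu_jx^n_{1,j}\le1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm-main}(i)}

By \eqref{eq-work} and Lemma~\ref{lem-key}, $\E\theta\to0$. A customer who waits or is blocked is either an overflow customer or the cause of a type 2 event. So, by Lemma~\ref{lem-router},
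\[
P_n\le\E\theta+C\sqrt{R/n}\to0 . \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm-main}(ii)}

Consider any stationary fluid limit of the stationary processes. Since $\E\theta\to0$, we have $L\equiv0$.

\emph{Step 1: $z=0$ w.p.1.} This needs proof only for PULL-3 with bounded $R$. As $X_r\le n$, each pull-message is used at rate at least $1/R$. So the mean number of messages that belong to busy servers is at most $R\,\E N_2(1)=o(n)$.

An idle server with two or more messages has one of them used at rate at least $1/R$. It then starts a busy period while it still has a message. With probability at least $(1-e^{-\delta/R})/2$, the first service lasts longer than $\delta$ and that message is used within time $\delta$. This is a type 2 event. So the mean number of such idle servers is at most a constant times $\E N_2(1+\delta)=o(n)$. These two bounds give $\E Z=o(n)$.

\emph{Step 2: throughput of the pools.} By Lemma~\ref{lem-const}, each $y_j$ is a random constant, and $D_j=A_j$. By the ergodic theorem, $\bar a_j=\lim_{t\to\infty}A_j(t)/t$ exists w.p.1, and $\sum_j\bar a_j=1$. By \eqref{eq-busy}, $\bar a_j\le\mu_j(\beta_j-y_j)$. In view of \eqref{eq-work}, equality holds:
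\begin{equation}\label{eq-abar}
\bar a_j=\mu_j(\beta_j-y_j)\quad\mbox{w.p.1}.
\end{equation}

\emph{Step 3: identification of $y_j$.} Let $p_j=\mu_j\nu_j$ and $y_j^*=\beta_j-\nu_j$. By \eqref{eq-nu}, $\sum_jp_j=1$, and $y_j^*/p_j$ does not depend on $j$. In the pre-limit system put
\[
U_{r,j}=X_{r,j}-p_jX_r,\qquad \Gamma=\sum_{r,j}U_{r,j}^2/p_j .
\]
Note that $\sum_jU_{r,j}=0$. When $X_{r,j}$ changes by $\pm1$, $\Gamma$ changes by $\pm2U_{r,j}/p_j+(1/p_j-1)$.

When a message at router $r$ is used, or erased under (c.2), it is uniformly distributed among the messages there. So the mean of the linear term is
\[
-\frac2{X_r}\sum_j\frac{X_{r,j}U_{r,j}}{p_j}=-\frac2{X_r}\sum_j\frac{U_{r,j}^2}{p_j}\le0 .
\]
When a message is sent from pool $j$, the mean of the linear term is $(2n/R)\,u^n_j$, where $u_j^n=(np_j)^{-1}\sum_rU_{r,j}$. Erasing a duplicate changes $\Gamma$ by at most $Cn$. Since $\E[\Gamma(1)-\Gamma(0)]=0$, multiplying by $R/(2n^2)$ gives
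\[
\E\sum_j\int_{(0,1]}u^n_j(t-)\,dD^n_j(t)\ge-\frac{CR}n-\frac{CR}n\,\E N_3(1).
\]
The right side tends to $0$, because $N_3=0$ under PULL-1 and PULL-2, while under PULL-3 $R$ is bounded. The $u^n_j$ are uniformly bounded, and by Step 1 they converge u.o.c.\ to the constants $y_j/p_j-y$. Hence $\E\sum_j(y_j/p_j-y)A_j(1)\ge0$.

By stationarity we may replace $A_j(1)$ here with $A_j(t)/t$, and then with $\bar a_j$. Using $\sum_j\bar a_j=\sum_jp_j=1$ and \eqref{eq-abar}, we find
\[
\sum_j\Big(\frac{y_j}{p_j}-y\Big)\bar a_j=\sum_j\frac{y_j}{p_j}(\bar a_j-p_j)
=\sum_j\frac{y_j-y_j^*}{p_j}(\bar a_j-p_j)=-\sum_j\frac{\mu_j}{p_j}(y_j-y_j^*)^2 .
\]
So $y_j=y_j^*$ w.p.1. As this holds for every subsequential limit, $x^n_{1,j}(\infty)\Rightarrow\nu_j$ and $\E A^n_j(1)\to\mu_j\nu_j$.

\emph{Step 4: there are no queues.} Let $ng^n_j(t)$ be the number of servers in pool $j$ that are busy throughout $[0,t]$. Any busy period that began in $(0,t]$ and is still in its first service at time $t$ occupies another server. Therefore
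\[
\E x^n_{1,j}\ge\E g^n_j(t)+\E A^n_j(1)\int_0^t\bar F_j(s)\,ds ,
\]
which gives
\begin{equation}\label{eq-old}
\limsup_n\E g^n_j(t)\le\mu_j\nu_j\int_t^\infty\bar F_j(s)\,ds .
\end{equation}
A server with two or more customers at time $t$ has either been busy throughout $[0,t]$, or has accepted a customer while busy during $(0,t]$. So $\E x^n_{2,j}\le\E g^n_j(t)+tP_n$. Let $n\to\infty$ and then $t\to\infty$. \qed

\subsection{Proof of Corollary~\ref{cor-fs}}

Fix $u$ and $t$. Consider the customers that arrive in $(0,t]$ and whose arrival time plus service time exceeds $t+u$. Their number is Poisson with mean $n\int_u^{u+t}\bar F_1(s)\,ds$. It differs from $\#\{i:W_i(t)>u\}$ by at most $ng^n_1(t)$ plus the number of customers that arrive in $(0,t]$ and wait. Let $n\to\infty$ and then $t\to\infty$, using \eqref{eq-old} and $P_n\to0$. This gives convergence in probability for each $u$. The convergence is uniform, because all the functions of $u$ are non-increasing, and the limit is continuous and vanishes at infinity. \qed

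\subsection{Proof of Proposition~\ref{prop-nec}}

Let $k=\lfloor2/c\rfloor$. There are at most $n\le R/c$ pull-messages, so at time $0$ at least half of the routers hold at most $k$. Fix such a router, and consider the following three independent events:
\begin{itemize}
\item it receives exactly $k+1$ customers in $[0,R/n]$;
\item the other routers receive at most $2R$ customers in total in $[0,R/n]$;
\item none of the first $n+2R+k+1$ messages sent after time $0$ goes to it.
\end{itemize}
Their probabilities are at least $e^{-1}/(k+1)!$, $1/2$ and $(1-1/R)^{n+2R+k+1}$. For $R\ge2$ these are bounded below by positive constants that depend only on $c$. When all three events occur, the router receives no message in $[0,R/n]$, and so it has an overflow customer. The mean total number of overflow customers in this interval is $R\,\E\theta$. Hence $\E\theta\ge c_1(c)>0$.

Under PULL-1, $P_n=\E\theta$ and we are done. Under PULL-2, $P_n=\E[\theta(1-y^n)]$. For $\eta\le1/2$, Lemma~\ref{lem-eta} gives
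\[
\tfrac12\,\E[\theta;\ y^n>1-\eta]\le\E[\theta y^n;\ y^n>1-\eta]\le\E M_\eta(1)/n\le C(\eta+1/n).
\]
So $P_n\ge\eta\,(c_1-2C\eta-2C/n)$, and it remains to choose $\eta$ small. \qed

\section{Conclusions}\label{sec-concl}

At any fixed subcritical load, pull-based routing eliminates waiting and blocking in the large-scale limit, whatever the service time distributions. It suffices that the number of servers per router grows without bound. Outdated pull-messages need not be withdrawn.

Some questions remain open. For PULL-3 with unbounded $R$ we have proved stability and asymptotic optimality, but we have not identified the limiting fractions of busy servers. Nor have we shown that $R=o(n)$ is necessary for that version. Our compactness argument also gives no rate for $P_n\to0$. It would be interesting to find the rate, and to allow the load to approach capacity as $n$ grows.

\end{document}
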